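\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.765]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\title{Agreeable Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weinert's theorem that, for $\kappa=\omega$ or $\kappa$ weakly compact, the partition relation $\kappa^2l\rightarrow(\kappa^2m,n)$ is equivalent to a Ramsey property of three-coloured digraphs on $l$ vertices. The inductive construction and the case distinctions of the original proof are replaced by one lemma: all triples of a coloured tournament are agreeable exactly when the tournament can be represented by intervals.

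\medskip
\noindent{\bfseries Mathematics Subject Classification:} 03E02, 05C20, 05C63, 05D10.
\end{abstract}

\section{Introduction}

Some problems in the partition calculus of Erd\H{o}s and Rado \cite{ER} are infinite only in appearance. For finite multiples of suitable ordinals, a partition relation holds or fails according to the answer to a question about finite digraphs. This note concerns one such translation, the main theorem of Weinert's \emph{Idiosynchromatic Poetry} \cite{W}.

\begin{notation}
An ordinal is the set of all smaller ordinals, and $l,m,n$ are natural numbers. We write $\alpha\rightarrow(\beta,n)$ if every graph on $\alpha$ has an independent set of order type $\beta$ or a clique of size $n$. The least such $\alpha$ is $r(\beta,n)$. We write $\kappa\rightarrow(\kappa)^j_k$ if every colouring of the $j$-element subsets of $\kappa$ with $k$ colours has a homogeneous set of order type $\kappa$.

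The ordinal $\kappa^2l$ is identified with $l\times\kappa\times\kappa$, ordered lexicographically. Its points are written $(f,a,b)$, or $(f,I)$ with $I=(a,b)$. The sets $\{f\}\times\kappa\times\kappa$ are its \emph{blocks}.
\end{notation}

\begin{definition}
A \emph{digraph} has no loops and at most one arrow between any two vertices. In a \emph{coloured digraph} each arrow is red ($R$), blue ($B$) or green ($G$); not every colour has to occur. We write $u\mapsto_t v$ for an arrow of colour $t$ from $u$ to $v$. A \emph{tournament} has an arrow between any two distinct vertices, and a \emph{triple} is a coloured tournament on three vertices.
\end{definition}

The first translation of this kind is due to Erd\H{o}s and Rado \cite{ER} for $\kappa=\omega$ and to Baumgartner \cite{B} in general. We recall it for comparison only.

\begin{theorem}
For an infinite cardinal $\kappa$, we have $\kappa l\rightarrow(\kappa m,n)$ exactly when each digraph on $l$ vertices has $m$ independent vertices or a transitive subtournament of size $n$.
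\end{theorem}

Specker \cite{S} proved $\omega^2\rightarrow(\omega^2,n)$. Haddad and Sabbagh \cite{HS} reproved this by applying Ramsey's theorem to quadruples, and also stated that $r(\omega^22,3)=\omega^210$. Weinert \cite{W} then found the finite problem which governs all relations $\kappa^2l\rightarrow(\kappa^2m,n)$; this is Theorem~\ref{main} below. His proof is the only one we know of. It builds a clique point by point inside a thinned-out set, keeps room for later points by a spacing condition, and checks in eighteen cases that the next point fits. The converse direction needs a further case analysis.

Our proof differs in two ways. First, we order all $2n$ coordinates of the clique at once, and one look at three coordinates shows that this order is transitive (Lemma~\ref{intervals}). The same lemma serves for the converse. Second, we take the clique from the whole homogeneous grid and thin out only for the independent set. No spacing is then required.

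\section{Reducing a Ramsey number}

The frame of the argument in this section is inherited. The colouring of quadruples, the thinning to distinct coordinates and the explicit cliques within a block come from Haddad and Sabbagh's proof of Specker's theorem, as expounded in \cite[\S14]{H}. The digraph attached to a graph and the graph attached to a digraph are those of \cite{W}. A footnote in \cite{W} already suggests that the case distinctions there rest on the existence of short cycles in non-transitive tournaments; Lemma~\ref{intervals} makes this remark into a proof. The lemma is also an instance of a principle familiar from temporal reasoning: for the basic relations of Allen's interval algebra \cite{A}, consistency can be tested on three intervals at a time (see \cite{V}). We prove the instance we need.

The following is Weinert's list, with his pictures transcribed into letters.

\begin{definition}\label{agreeable}
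A triple is \emph{agreeable} if its vertices can be named $x,y,z$ so that $x\mapsto_p y$, $y\mapsto_q z$ and $x\mapsto_s z$, where $pqs$ is one of
\[
\begin{array}{ccccc}
RRR & GBG & GRG & BRB & RBR\\
BBB & BGG & RGG & BRR & RBB\\
GGG & BBG & RGR & BRG & RGB
\end{array}
\]
\end{definition}

\begin{definition}
An \emph{interval} is a pair of ordinals $(a,b)$ with $a<b$. For $I=(a,b)$ and $J=(c,d)$ put
\begin{equation}\label{patterns}
\begin{aligned}
I\mapsto_R J &\iff a<c<d<b,\\
I\mapsto_B J &\iff a<c<b<d,\\
I\mapsto_G J &\iff a<b<c<d.
\end{aligned}
\end{equation}
A \emph{representation} of a coloured tournament assigns an interval $I_v$ to each vertex $v$ so that $u\mapsto_t v$ implies $I_u\mapsto_t I_v$.
\end{definition}

Two intervals with four distinct endpoints are joined by exactly one of these arrows, and it starts at the interval which begins first.

\begin{lemma}\label{intervals}
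A finite coloured tournament has a representation if and only if all its triples are agreeable. In that case it has one whose endpoints are natural numbers.
\end{lemma}

\begin{proof}
Take three intervals with six distinct endpoints and call them $x,y,z$ in the order in which they begin. Reading the endpoints from left to right gives one of $6!/(2^3\,3!)=15$ words, namely
\[
\begin{array}{ccccc}
xyzzyx & xxyzyz & xxyzzy & xyzxzy & xyzyzx\\
xyzxyz & xyxyzz & xyyxzz & xyzzxy & xyzyxz\\
xxyyzz & xyxzyz & xyyzzx & xyxzzy & xyyzxz
\end{array}
\]
By (\ref{patterns}), the subwords $uvvu$, $uvuv$ and $uuvv$ mean a red, a blue and a green arrow from $u$ to $v$ respectively. So each word gives the entry in the same position in Definition~\ref{agreeable}. Hence a triple has a representation if and only if it is agreeable. In particular, all triples of a representable tournament are agreeable.

Conversely, suppose that all triples of a finite coloured tournament are agreeable. Take two symbols $a_v\prec b_v$ for each vertex $v$. For each arrow $u\mapsto_t v$, let $\prec$ order $a_u,b_u,a_v,b_v$ as (\ref{patterns}) orders $a,b,c,d$ for the colour $t$. Any two distinct symbols are now compared in exactly one way.

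Any three symbols belong to at most three vertices. On the symbols of one or two vertices, $\prec$ is linear by construction. On those of three vertices it is the order of the endpoints in a representation of that triple, so it is linear again. Thus $\prec$ is transitive. Number the symbols $0,1,2,\dots$ in increasing order and put $I_v=(a_v,b_v)$.
\end{proof}

We quote only the following standard fact. It is Ramsey's theorem \cite{R} for $\kappa=\omega$ and part of the usual characterisation of weak compactness otherwise; see \cite[\S7]{K}.

\begin{fact}\label{ramsey}
If an ordinal $\kappa\geqslant3$ satisfies $\kappa\rightarrow(\kappa)^2_2$, then it is $\omega$ or a weakly compact cardinal. It is then regular and satisfies $\kappa\rightarrow(\kappa)^4_k$ for every finite $k\geqslant 1$.
\end{fact}

\begin{theorem}[Weinert \cite{W}]\label{main}
For every ordinal $\kappa\geqslant3$ with $\kappa\rightarrow(\kappa)^2_2$ and all natural numbers $l,m,n$, the following are equivalent.
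\begin{enumerate}
\item[\rm(i)] $\kappa^2l\rightarrow(\kappa^2m,n)$.
\item[\rm(ii)] Each coloured digraph on $l$ vertices has $m$ independent vertices or a subtournament of size $n$ whose triples are all agreeable.
\end{enumerate}
\end{theorem}

\begin{proof}
The cases $n\leqslant1$ are trivial, so let $n\geqslant2$.

\medskip
\noindent$\diamondsuit$ Assume (ii), and let $\Gamma$ be a graph on $l\times\kappa\times\kappa$ with no clique of size $n$. We find an independent set of type $\kappa^2m$.

Colour each four-element set $s\subseteq\kappa$ by the graph which $\Gamma$ induces on $l\times s\times s$, copied to $l\times4\times4$ along the increasing enumeration of $s$. There are finitely many colours, so Fact~\ref{ramsey} gives a homogeneous set $X$ of type $\kappa$. Restricting $\Gamma$ to $l\times X\times X$ and identifying $X$ with $\kappa$, we may assume:
\begin{itemize}
\item[$(*)$] Whether $(f,a,b)$ and $(g,c,d)$ are adjacent depends only on $f$, $g$ and the equalities and inequalities among $a,b,c,d$.
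\end{itemize}
(If $\{a,b,c,d\}$ has fewer than four elements, fill it up with larger ones.)

Define a coloured digraph on $l$ as follows. For distinct $f,g<l$, call the arrow $f\mapsto_t g$ \emph{available} if $(f,I)$ and $(g,J)$ are adjacent whenever $I\mapsto_t J$. Between any two vertices draw one available arrow, if there is any. Suppose this digraph had a subtournament of size $n$ with only agreeable triples. Lemma~\ref{intervals} would represent it by intervals $I_v$ with endpoints in $\omega\subseteq\kappa$, and the $n$ points $(v,I_v)$ would form a clique. So by (ii) the digraph has an independent set $M$ of size $m$.

Partition $\kappa$ into sets $P_\xi$, $\xi<\kappa$, each of size $\kappa$, and let
\[
H=\{(f,a,b) : f\in M,\ a\in P_f,\ b\in P_{l+a},\ a<b\}.
\]
This set has type $\kappa^2m$. For a point $(f,a,b)$ of $H$, the coordinate $b$ determines $a$, and $a$ determines $f$. Moreover $a$ lies in $\bigcup_{\xi<l}P_\xi$ and $b$ does not. So for distinct points $(f,a,b)$ and $(g,c,d)$ of $H$, the only possible equality among $a,b,c,d$ is $a=c$, and it forces $f=g$. We check that two such points are not adjacent.

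If $f\neq g$, then $a,b,c,d$ are distinct, so the intervals $(a,b)$ and $(c,d)$ are joined by an arrow. By $(*)$, an edge between the two points would make the corresponding arrow between $f$ and $g$ available. This is impossible because $M$ is independent.

If $f=g$, then up to exchanging the points we have one of the three patterns in (\ref{patterns}) or $a=c<b<d$. These four patterns are shown, respectively, by any two members of the families
\[
(i,2n-i),\qquad (i,n+i),\qquad (2i,2i+1),\qquad (0,i+1)\qquad\qquad(i<n).
\]
By $(*)$, an edge between the two points would make one of these families a clique of size $n$ in block $f$. Hence $H$ is independent, and (i) holds.

\medskip
\noindent$\diamondsuit$ Assume that a coloured digraph $D$ on $l$ refutes (ii). Define a graph on $l\times\kappa\times\kappa$ by joining $(f,I)$ to $(g,J)$ whenever $f\mapsto_t g$ in $D$ and $I\mapsto_t J$ for the same colour $t$. A clique of size $n$ is a representation of a subtournament of $D$ of size $n$. By Lemma~\ref{intervals} there is no such clique.

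It remains to find an edge in every set $H$ of type $\kappa^2m$. For $f<l$, the \emph{rows} of $H$ in block $f$ are the sets $H_{f,a}=\{b:(f,a,b)\in H\}$. Call $f$ \emph{large} if $H_{f,a}$ is unbounded in $\kappa$ for unboundedly many $a<\kappa$.

\begin{claim}
At least $m$ vertices of $D$ are large.
\end{claim}

\noindent\emph{Proof of Claim.}
Suppose that $H_{f,a}$ is bounded for all $a\geqslant\alpha$, where $\alpha<\kappa$. As $\kappa$ is regular, these rows together have type at most $\kappa$. So $H$ meets block $f$ in type at most $\kappa\alpha+\kappa<\kappa^2$. Since $\kappa^2$ is additively indecomposable, a finite sum of ordinals $\leqslant\kappa^2$ can equal $\kappa^2m$ only if at least $m$ of its terms equal $\kappa^2$. \hfill$\square$(Claim)

\medskip
As $D$ has no $m$ independent vertices, there are large $f,g$ with $f\mapsto_t g$ for some $t$. Choose $a,b,c,d$ one after another, each above the previous ones, in the order which (\ref{patterns}) prescribes for $t$. Choose $a$ with $H_{f,a}$ unbounded and $b\in H_{f,a}$; choose $c$ with $H_{g,c}$ unbounded and $d\in H_{g,c}$. This is possible because $a$ precedes $b$ and $c$ precedes $d$ in each pattern. Then $(f,a,b)$ and $(g,c,d)$ are adjacent points of $H$, so (i) fails.
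\end{proof}

As in \cite{W}, let $r(I_m,A_n)$ be the least $l$ for which (ii) holds. It exists by the finite Ramsey theorem, because monochromatic transitive triples are agreeable.

\begin{corollary}[Weinert \cite{W}]
If $\kappa$ is $\omega$ or weakly compact, $m\geqslant1$ and $n\geqslant2$, then
\[
r(\kappa^2m,n)=\kappa^2\,r(I_m,A_n).
\]
\end{corollary}

\begin{proof}
Write $r(I_m,A_n)=l+1$. Theorem~\ref{main} gives the upper bound, and also a graph witnessing $\kappa^2l\not\rightarrow(\kappa^2m,n)$. For $\delta<\kappa^2$, append $\delta$ isolated vertices to this graph. A set of type $\kappa^2m$ contains none of them, since its nonempty final segments have type at least $\kappa^2$. Hence $\kappa^2l+\delta\not\rightarrow(\kappa^2m,n)$.
\end{proof}

\section{A Remark \& a Question}

Weinert also characterises $\kappa\lambda l\rightarrow(\kappa\lambda m,n)$, for $\kappa$ weakly compact and $\lambda<\kappa$ an infinite cardinal, in terms of agreeable triples without green arrows. We have not reproved that result, but Lemma~\ref{intervals} explains its finite side. A representation uses no green arrow exactly when all left endpoints precede all right endpoints. The tournament then amounts to two linear orders of its vertices. The first directs the arrows, and an arrow is blue or red according to whether the second agrees with it. On the infinite side, however, $\lambda$ need not satisfy Fact~\ref{ramsey}, so $(*)$ is not at our disposal.

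\begin{question}
Does Weinert's theorem on $\kappa\lambda l\rightarrow(\kappa\lambda m,n)$ have a comparably short proof which treats regular and singular $\lambda$ together?
\end{question}

\end{document}
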